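\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\divv}{div}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\hspace{7pt}}

\title[Partial multipliers by finite propagation speed]
{Partial spectral multipliers and partial Riesz transforms
by finite propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

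\begin{document}

\begin{abstract}
Let $A=-\divv(a\nabla)$ on $L^2(\RR^d)$, where $a$ is real, symmetric, bounded
and non-negative, and let $a\ge\mu I>0$ on the support of
$\chi\in C_{\rm b}^\infty(\RR^d)$. Ter Elst and Ouhabaz proved that
$M_\chi F(I+A)M_\chi$ is of weak type $(1,1)$ under a H\"ormander condition of
order $s>d/2$, and that so is $M_\chi\nabla(I+A)^{-1/2}M_\chi$. We give one
short proof of both theorems, without Gaussian bounds. They also stated the
multiplier theorem with $\chi$ replaced by the indicator function of a bounded
Lipschitz domain on which $a\ge\mu I$. We show that this version is false in
general. Our proof gives it on $L^p$ for $|\frac1p-\frac12|<\frac1d$, and a
counterexample shows that $\frac1d$ cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

Let $a=(a_{kj})$ be a real symmetric $d\times d$ matrix with entries in
$L^\infty(\RR^d)$ and let $A=-\divv(a\nabla)$. If $a$ is uniformly elliptic,
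then the heat kernel of $A$ has Gaussian upper bounds. These imply that
$\nabla A^{-1/2}$ is of weak type $(1,1)$ (Duong--McIntosh \cite{DM2}). They
imply the same for $F(A)$ (Duong--Ouhabaz--Sikora \cite{DOS}) whenever
$F\colon[0,\infty)\to\CC$ is bounded and
\begin{equation}\label{hor}
\sup_{t>0}\|\varphi(\cdot)F(t\,\cdot)\|_{C^s}<\infty
\end{equation}
for some $s>d/2$ and some non-zero $\varphi\in C_c^\infty(0,\infty)$.

From now on we assume only that $a\ge0$. The form
$\fra_0(u,v)=\int a\nabla u\cdot\nabla\bar v$ on $C_c^\infty(\RR^d)$ need not
be closable. Let $\fra$ be the closure of its regular part, that is, of the
largest closable form below it \cite{Sim}. Let $A$ be the operator of $\fra$
and put $H=I+A$. Gaussian bounds may now fail. Ter Elst and Ouhabaz \cite{EO2}
discovered that both results survive for $H$ after a cut-off to a region of
ellipticity. Our purpose is to give a simple proof of their two theorems.

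\begin{theorem}\label{tA}
Suppose $\chi\in C_{\rm b}^\infty(\RR^d)$ and $a\ge\mu I$ a.e.\ on
$\supp\chi$, where $\mu>0$. If $F$ is bounded and satisfies \eqref{hor}, then
$F(H)M_\chi$ is of weak type $(1,1)$. Consequently $M_\chi F(H)M_\chi$ is of
weak type $(1,1)$ and bounded on $L^p(\RR^d)$ for $1<p<\infty$.
\end{theorem}

\begin{theorem}\label{tB}
For $\chi$ as in Theorem~\ref{tA}, the operator $M_\chi\nabla H^{-1/2}M_\chi$
is of weak type $(1,1)$ and bounded on $L^p(\RR^d)$ for $1<p\le2$.
\end{theorem}

These contain Theorems~3.2 and~4.1 of \cite{EO2}. Theorems~1.1 and~3.1 of that
paper also assert that $P_\Om F(H)P_\Om$ is of weak type $(1,1)$ and bounded
on $L^p$ for $1<p<\infty$ if $a\ge\mu I$ on a bounded Lipschitz domain $\Om$.
We do not prove this assertion as it stands, because it is false. The next two
theorems show what is true.

\begin{theorem}\label{tC}
Suppose $\Om$ is a bounded open set with Lipschitz boundary and $a\ge\mu I$
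a.e.\ on $\Om$, where $\mu>0$. Let $F$ be bounded and satisfy \eqref{hor}, and
put $T=P_\Om F(H)P_\Om$.
\begin{itemize}
\item[(a)] $T$ is bounded on $L^p(\RR^d)$ if $1<p<\infty$ and
$|\frac1p-\frac12|<\frac1d$. It is of weak type $(1,1)$ if $d=1$, and of weak
type $(\frac{2d}{d+2},\frac{2d}{d+2})$ if $d\ge3$.
\item[(b)] If $a\ge\mu I$ a.e.\ on a neighbourhood of $\overline\Om$, then $T$
is of weak type $(1,1)$ and bounded on $L^p(\RR^d)$ for $1<p<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{tD}
Let $d\ge2$. There are a bounded connected Lipschitz domain $\Om$,
coefficients with $a\ge\frac13I$ a.e.\ on $\Om$, and $z\in\CC\setminus\RR$
such that $P_\Om(A-z)^{-1}P_\Om$ is not of weak type $(1,1)$. If $d\ge3$,
$1<p<\infty$ and $|\frac1p-\frac12|>\frac1d$, they can be chosen so that this
operator is unbounded on $L^p(\RR^d)$.
\end{theorem}

Note that $(A-z)^{-1}=F(H)$ with $F(\la)=(\la-1-z)^{-1}$, which satisfies
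\eqref{hor} for every~$s$.

Let us describe the method. The proofs in \cite{EO2} start from the partial
Gaussian bounds of \cite{EO1}. For multipliers these are extended to complex
time and turned into weighted kernel estimates, which are sharpened by
interpolation. For Riesz transforms a separate weighted gradient estimate is
proved. We need none of these steps. After adding $\eps I$ to $a$, we consider
\[
D=\begin{pmatrix}I&B^*\\ B&-I\end{pmatrix},\qquad B=a^{1/2}\nabla .
\]
Both $F(H)$ and $BH^{-1/2}$ are entries of an operator $m(D)$, with
$m(\la)=F(\la^2)$ and $m=\sgn$ respectively. In Section~\ref{S2} we show that
a weak type estimate for $m(D)M_\chi$ requires only finite propagation speed
and the bound
\begin{equation}\label{bern}
\|\one_{[0,R^2]}(H)M_\chi\|_{1\to2}\le CR^{d/2}.
\end{equation}
Finite propagation speed also proves \eqref{bern}. Until it leaves
$\supp\chi$, a wave cannot distinguish $A$ from a uniformly elliptic operator,
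for which \eqref{bern} follows from Nash's inequality. The loss near the
boundary of $\supp\chi$ is absorbed by the vanishing of $\chi$. This is done
in Section~\ref{S3}, and Section~\ref{S4} treats the case $m=\sgn$. No result
of \cite{EO1} or \cite{EO2} is used. Section~\ref{S5} contains the
counterexample and is not needed for the other theorems.

The tools are known. Finite propagation speed was applied to functions of the
Laplacian by Cheeger, Gromov and Taylor \cite{CGT}. The results closest to our
criterion are those of Sikora \cite{Sik} on Riesz transforms and of Chen,
Ouhabaz, Sikora and Yan \cite{COSY} on multipliers, which assume estimates
without a cut-off. Regularizing the bad functions by a function of the
operator is the method of \cite{DM1} and \cite{BK}, and we sum them by the
duality argument of \cite{HM} and \cite{Aus}. The idea of placing the
regularizing operator between $F(H)$ and $M_\chi$ is from \cite{EO2}. For
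Riesz transforms as the sign of a Dirac operator see \cite{AMR}, and for
finite speed from a commutator bound see \cite{MM}. Robinson and Sikora
\cite{RoS} used the wave equation to compare degenerate operators with
non-degenerate ones.

There is also a recent approach to Riesz transforms through the obstacle
decomposition of Ouyang, Spector and Stockdale \cite{OSS}; see Chen, Jiang, Li
and Li \cite{CJLL} and Ouhabaz \cite{Ouh}. It gives weak type $(1,1)$ for very
general sub-Markovian operators, with no kernel bounds and no cut-off on the
right. It rests on the locality of the gradient, and we know of no version
that covers \eqref{hor}. Here Theorem~\ref{tB} is a special case of the
multiplier estimate, followed by a passage to the limit.

\smallskip
\noindent{\bf Notation.}
We write $M_\chi$ and $P_\Om$ for multiplication by $\chi$ and $\one_\Om$, and
$p'$ for the exponent dual to $p$. If $Q$ is a cube, $\tau Q$ is the
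concentric cube with $\tau$ times its side length. Weak type $(p,p)$ estimates
are proved on $L^p\cap L^2$. Decreasing $s$, we assume that it is not an
integer. Finitely many dilates of an interval on which $\varphi\ne0$ cover any
compact interval $J\subset(0,\infty)$. So \eqref{hor} means that
$\sup_{t>0}\|F(t\,\cdot)\|_{C^s(J)}<\infty$ for every such $J$, and in
particular it passes from $F$ to $\la\mapsto F(\la^2)$. The letters $C,c$
denote positive constants whose values may change.

\section{Singular integrals and finite propagation speed}\label{S2}

Let $D$ be a self-adjoint operator on $L^2(\RR^d;\CC^{1+d})$ and $\kappa>0$.
We say that $D$ has \emph{speed at most $\kappa$} if
\[
\supp e^{itD}U\subset\{x:\dist(x,\supp U)\le\kappa|t|\}
\]
for all $U$ and all $t\in\RR$. In that case $n(D)$ enlarges supports by at
most $\kappa L$ whenever $n$ is bounded and continuous and
$\supp\hat n\subset[-L,L]$. For integrable $n$ this follows from
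$n(D)=\frac1{2\pi}\int\hat n(t)e^{itD}\,dt$. In general, multiply $n$ by
$(\frac{\sin\eps\la}{\eps\la})^2$ and let $\eps\to0$.

\begin{theorem}\label{crit}
Let $D$ have speed at most $\kappa$. Let $w\in L^\infty(\RR^d;\CC^{1+d})$,
$1\le p<2$ and $\nu=d(\frac1p-\frac12)$, and suppose that
\begin{equation}\label{B}
\|\one_{[-R,R]}(D)(wf)\|_2\le KR^\nu\|f\|_p
\end{equation}
for all $R>0$ and all scalar $f\in L^p\cap L^2$. Let $m\colon\RR\to\CC$ be
bounded and let $m(\pm\,\cdot)$ satisfy \eqref{hor}. Then $f\mapsto m(D)(wf)$
is of weak type $(p,p)$, with a bound depending only on $d$, $p$, $\kappa$,
$K$, $\|w\|_\infty$ and $m$.
\end{theorem}

We use \eqref{B} in the following form: if $r>0$ and
$|n(\la)|\le(1+|\la|)^{-s}$, then
\begin{equation}\label{B2}
\|n(rD)(wf)\|_2\le Cr^{-\nu}\|f\|_p .
\end{equation}
This holds because $|n|\le\sum_{j\ge0}2^{(1-j)s}\one_{[-2^j,2^j]}$ and
$s>\nu$.

\begin{proof}
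Fix $\Phi\in C_c^\infty(\RR)$ with $\Phi=1$ on $[-1,1]$. In the first two
steps $Q$ is a cube of side length $r$, and $b\in L^2$ vanishes outside $Q$.
Write
\begin{equation}\label{split}
m(D)=m(D)\Phi(rD)+m_r(rD),\qquad m_r(\la)=(1-\Phi(\la))\,m(\la/r).
\end{equation}

\step1 We claim that for $n\in\{\Phi,m_r\}$ and $\tau\ge2$,
\begin{equation}\label{tail}
\|n(rD)(wb)\|_{L^2(\RR^d\setminus\tau Q)}\le C\tau^{-s}r^{-\nu}\|b\|_p .
\end{equation}
By \eqref{hor}, the functions $y\mapsto n(\la+(1+|\la|)y)$ are bounded in
$L^\infty(\RR)$ and in $C^s[-\frac12,\frac12]$, uniformly in $\la$ and $r$.
Indeed, for $|\la|\le3$ use that $n$ is bounded in $C^s[-5,5]$, and for
$|\la|>3$ use that the argument lies in $\pm(1+|\la|)[\frac14,\frac32]$ when
$|y|\le\frac12$. Each of these functions therefore differs from its Taylor
polynomial of degree $[s]$ at $0$ by at most $C|y|^s$ on all of $\RR$.
Rescaling, we obtain polynomials $P_\la$ with $P_\la(0)=n(\la)$ and
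\[
|n(\la+y)-P_\la(y)|\le C|y|^s(1+|\la|)^{-s}\qquad(\la,y\in\RR).
\]
Take a Schwartz function $\eta$ with $\hat\eta=1$ near $0$ and
$\supp\hat\eta\subset[-\frac1{5\kappa},\frac1{5\kappa}]$, and put
$n_\tau(\la)=\int n(\la-y/\tau)\eta(y)\,dy$. Since $\int\eta=1$ and the higher
moments of $\eta$ vanish,
\[
|n(\la)-n_\tau(\la)|\le C\tau^{-s}(1+|\la|)^{-s}.
\]
The operator $n_\tau(rD)$ enlarges supports by at most $\tau r/5$, so
$n_\tau(rD)(wb)=0$ outside $\tau Q$. Now \eqref{tail} follows from \eqref{B2}
applied to $n-n_\tau$.

\step2 For $V\in L^2(\RR^d;\CC^{1+d})$ put $V^\#=(\mathcal M|V|^2)^{1/2}$,
where $\mathcal M$ is the uncentred maximal operator over cubes. Then
$\|V\|_{L^2(2^jQ)}\le2^{jd/2}|Q|^{-1/2}\int_QV^\#$. Apply Cauchy--Schwarz and
\eqref{tail} on each set $2^{j+1}Q\setminus2^jQ$ with $j\ge1$. Since
$\sum_j2^{j(d/2-s)}<\infty$, we get
\[
|(n(rD)(wb),V)|\le C|Q|^{-1/p}\|b\|_p\int_QV^\#
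\]
if $V=0$ on $2Q$. For $n=\Phi$ this holds for every $V$, because \eqref{B2}
controls the integral over $2Q$. Hence by \eqref{split}, if $V=0$ on $2Q$ and
$W=m(D)^*V$, then
\begin{equation}\label{cube}
|(m(D)(wb),V)|\le C|Q|^{-1/p}\|b\|_p\int_Q(V^\#+W^\#).
\end{equation}

\step3 Let $f\in L^p\cap L^2$ and $\alpha>0$. Let $Q_i$ be the maximal dyadic
cubes on which the mean of $|f|^p$ exceeds $\alpha^p$. Put $G=\bigcup Q_i$ and
$G^*=\bigcup2Q_i$. Then $|f|\le\alpha$ a.e.\ outside $G$, and
\[
\|f\one_{Q_i}\|_p^p\le2^d\alpha^p|Q_i|,\qquad |G|\le\alpha^{-p}\|f\|_p^p .
\]
The weak type $(1,1)$ of $\mathcal M$ gives
$|\{V^\#>t\}|\le Ct^{-2}\|V\|_2^2$, and so
$\int_GV^\#\le C|G|^{1/2}\|V\|_2$. The same holds for $W$. Summing
\eqref{cube} over the cubes $Q_i$, for $V$ vanishing on $G^*$, we find
\[
\|m(D)(wf\one_G)\|_{L^2(\RR^d\setminus G^*)}^2
\le C\alpha^2|G|\le C\alpha^{2-p}\|f\|_p^p .
\]
Moreover $\|f-f\one_G\|_2^2\le\alpha^{2-p}\|f\|_p^p$, and $m(D)$ is bounded on
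$L^2$. Therefore
\[
|\{|m(D)(wf)|>\alpha\}|
\le|G^*|+\alpha^{-2}\|m(D)(wf)\|_{L^2(\RR^d\setminus G^*)}^2
\le C\alpha^{-p}\|f\|_p^p .\qedhere
\]
\end{proof}

\section{Partial multiplier theorems}\label{S3}

We now prove Theorems~\ref{tA} and~\ref{tC}. For $0<\eps\le1$ put
$\sigma=(a+\eps I)^{1/2}$. No constant below depends on $\eps$. The operator
$B=\sigma\nabla$ with domain $W^{1,2}(\RR^d)$ is closed, and
$B^*v=-\divv(\sigma v)$ with its maximal domain. Set
\[
H_\eps=I+B^*B,\qquad E_R=\one_{[0,R^2]}(H_\eps),\qquad
D=\begin{pmatrix}I&B^*\\ B&-I\end{pmatrix}.
\]
Then $D$ is self-adjoint on $\Dom B\oplus\Dom B^*$ and
$D^2=H_\eps\oplus(I+BB^*)$. In particular
\begin{equation}\label{entries}
F(D^2)(f,0)=(F(H_\eps)f,0),\qquad \one_{[-R,R]}(D)(f,0)=(E_Rf,0).
\end{equation}
Fix $\kappa\ge\sqrt\mu$ such that $a+I\le\kappa^2I$.

\begin{lemma}\label{speed}
The operator $D$ has speed at most $\kappa$.
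\end{lemma}

\begin{proof}
Let $X\subset\RR^d$ be non-empty, $k,\rho>0$ and
$\psi=\exp(k\min(\dist(\cdot,X),\rho))$. Multiplication by $\psi$ preserves
$\Dom D$, and
$[D,\psi](u,v)=(-\sigma\nabla\psi\cdot v,\ u\,\sigma\nabla\psi)$. Thus
$|[D,\psi]U|\le\kappa k\psi|U|$ pointwise. For $U\in\Dom D$ and
$U_t=e^{itD}U$ we get
\[
\Big|\frac d{dt}(\psi U_t,U_t)\Big|=|([D,\psi]U_t,U_t)|
\le\kappa k\,(\psi U_t,U_t).
\]
So $(\psi U_t,U_t)\le e^{\kappa k|t|}(\psi U,U)$, and by density this holds
for all $U\in L^2$. With $X=\supp U$ it gives
$\int_{\dist(x,X)\ge\rho}|U_t|^2\le e^{k(\kappa|t|-\rho)}\|U\|_2^2$. For
$\rho>\kappa|t|$ let $k\to\infty$.
\end{proof}

We recall Nash's estimate (\cite{Nas}, \cite[Section~2.4]{Dav}). If
$\tilde a$ is real, symmetric and bounded, $\tilde a\ge\mu I$ on all of
$\RR^d$, and $\tilde H=I-\divv(\tilde a\nabla)$, then
\begin{equation}\label{nash}
\|e^{-t\tilde H}\|_{1\to2}\le C(d,\mu)\,t^{-d/4}\qquad(t>0).
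\end{equation}
Indeed, the semigroup contracts $L^1$, so the inequality
$\|u\|_2^{2+4/d}\le C\|\nabla u\|_2^2\|u\|_1^{4/d}$ shows that
$y(t)=\|e^{-t\tilde H}f\|_2^2$ satisfies $y'\le-c\,y^{1+2/d}$ when
$\|f\|_1=1$.

\begin{lemma}\label{lchi}
For $\chi$ as in Theorem~\ref{tA} one has $\|E_RM_\chi\|_{1\to2}\le CR^{d/2}$
for all $R>0$.
\end{lemma}

\begin{proof}
Since $H_\eps\ge I$, we may assume $R\ge1$. Let $\tilde a=a+\eps I$ on
$\supp\chi$ and $\tilde a=\mu I$ elsewhere, and form $\tilde H$ and $\tilde D$
with $\tilde a^{1/2}$ in place of $\sigma$. Then Lemma~\ref{speed} applies to
$\tilde D$. By \eqref{nash} with $t=R^{-2}$, the operator $\tilde D$ satisfies
\eqref{B}, and hence \eqref{B2}, with $p=1$ and $w=(1,0)$.

Put $\delta(x)=\dist(x,\RR^d\setminus\supp\chi)\in[0,\infty]$. Let
$0<\rho\le1/R$ and $f\in C_c^\infty(\{\delta>\rho\})$. For $\kappa|t|\le\rho$
the function $U_t=e^{it\tilde D}(f,0)$ is supported in $\supp\chi$, where the
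coefficients agree. So $U_t\in\Dom D$ and $\partial_tU_t=iDU_t$, whence
$U_t=e^{itD}(f,0)$ for these~$t$. Fix a Schwartz function $\Psi$ with
$|\Psi|\ge1$ on $[-1,1]$ and
$\supp\hat\Psi\subset[-\frac1\kappa,\frac1\kappa]$. By Fourier inversion and
\eqref{B2} for $\tilde D$,
\[
\|E_Rf\|_2\le\|\Psi(\rho D)(f,0)\|_2=\|\Psi(\rho\tilde D)(f,0)\|_2
\le C\rho^{-d/2}\|f\|_1 .
\]
By duality $|E_Ru|\le C\rho^{-d/2}\|u\|_2$ a.e.\ on $\{\delta>\rho\}$ for
every $u\in L^2$. Letting $\rho$ run through the rationals in $(0,1/R]$, we
obtain
\[
|E_Ru|\le C\max(R,1/\delta)^{d/2}\|u\|_2\quad\text{a.e.\ on }\{\delta>0\}.
\]
All derivatives of $\chi$ vanish outside $\supp\chi$, so Taylor's formula
gives $|\chi|\le C\min(1,\delta)^{d}$. Hence
$\|\bar\chi E_Ru\|_\infty\le CR^{d/2}\|u\|_2$, which is the dual form of the
lemma.
\end{proof}

To remove $\eps$ we use Simon's theorem on decreasing forms
(\cite[Theorem~3.2]{Sim}; see also \cite[Corollary~3.9]{AE}), which says here
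that $H_\eps\to H$ in the strong resolvent sense as $\eps\downarrow0$.
Consequently \cite[Theorem~VIII.20]{ReS}
\begin{equation}\label{conv}
F(H_\eps)\to F(H)\ \text{ strongly, for every bounded continuous $F$ on }
[1,\infty).
\end{equation}
A uniform weak type bound is preserved under strong convergence in $L^2$, by
Fatou's lemma along an a.e.\ convergent subsequence.

\begin{proof}[Proof of Theorem~\ref{tA}]
By the two lemmas and \eqref{entries}, Theorem~\ref{crit} applies with $p=1$,
$w=(\chi,0)$ and $m(\la)=F(\la^2)$. So $F(H_\eps)M_\chi$ is of weak type
$(1,1)$ uniformly in $\eps$, and by \eqref{conv} so is $F(H)M_\chi$.
Marcinkiewicz interpolation gives the boundedness of $M_\chi F(H)M_\chi$ for
$1<p\le2$. Its adjoint $M_{\bar\chi}\bar F(H)M_{\bar\chi}$ has the same form,
which settles $2<p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tC}]
(a) Let $1\le p<2$ with $\nu=d(\frac1p-\frac12)\le1$ and $(d,p)\ne(2,1)$. If
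$u=E_Ru$, then
$\|u\|_{W^{1,2}(\Om)}^2\le C(H_\eps u,u)\le CR^2\|u\|_2^2$. The
Gagliardo--Nirenberg inequality on $\Om$ gives
\[
\|u\|_{L^{p'}(\Om)}\le C\|u\|_{W^{1,2}(\Om)}^\nu\|u\|_{L^2(\Om)}^{1-\nu}
\le CR^\nu\|u\|_2 .
\]
By duality \eqref{B} holds with $w=(\one_\Om,0)$. As before, $F(H)P_\Om$ is of
weak type $(p,p)$, and we conclude by interpolation and duality.

(b) Choose $\chi\in C_c^\infty(\RR^d)$ supported in the neighbourhood, with
$\chi=1$ on $\Om$. Then $T=P_\Om M_\chi F(H)M_\chi P_\Om$ and Theorem~\ref{tA}
applies.
\end{proof}

\section{Partial Riesz transforms}\label{S4}

The notation is that of Section~\ref{S3}.

\begin{proof}[Proof of Theorem~\ref{tB}]
Let $f\in L^2$ and $u_\eps=H_\eps^{-1/2}(\chi f)$. Then
\[
\sgn(D)(\chi f,0)=D(u_\eps,0)=(u_\eps,Bu_\eps),
\]
and $|\chi\nabla u_\eps|\le C|Bu_\eps|$ pointwise. By Theorem~\ref{crit} with
$m=\sgn$, the map $f\mapsto\chi\nabla u_\eps$ is of weak type $(1,1)$,
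uniformly in $\eps$. It is also uniformly bounded on $L^2$.

It remains to pass to the limit. By \eqref{conv},
$u_\eps\to u=H^{-1/2}(\chi f)$ in $L^2$. For $v\in W^{1,2}(\RR^d)$ put
$\frh(v)=\|v\|_2^2+\|a^{1/2}\nabla v\|_2^2$, so that
$\|H^{1/2}v\|_2^2\le\frh(v)\le\|H_\eps^{1/2}v\|_2^2$. The parallelogram law
gives
\[
\frh(u_\eps-u_{\eps'})
\le4\|\chi f\|_2^2-\|H^{1/2}(u_\eps+u_{\eps'})\|_2^2 .
\]
A closed form is lower semicontinuous on $L^2$, and
$\|H^{1/2}(2u)\|_2^2=4\|\chi f\|_2^2$. Hence $\frh(u_\eps-u_{\eps'})\to0$ as
$\eps,\eps'\to0$. Since $\|\chi\nabla v\|_2^2\le C\frh(v)$, the functions
$\chi\nabla u_\eps$ converge in $L^2$, necessarily to the distribution
$\chi\nabla u$. So both bounds hold for $M_\chi\nabla H^{-1/2}M_\chi$, and
interpolation gives $1<p<2$.
\end{proof}

\section{A counterexample on a Lipschitz domain}\label{S5}

The domain is a cube with a cavity, and the cavity is crossed by thin
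insulated tubes. Near one end, each tube has a narrow neck followed by a small
chamber, as in a Helmholtz resonator. The middle part imitates a hyperbolic
cusp, on which the $L^p$ spectrum is known to depend on $p$ \cite{DST}. A
small source at the wide end then produces a large solution at the neck.

\begin{proof}[Proof of Theorem~\ref{tD}]
Let $0<\theta<\frac12$, to be chosen later. Put $\beta=\theta+i$ and
$z=\beta(1-\beta)$. Then $\operatorname{Im}z=1-2\theta\ne0$.

\step1 \emph{The coefficients and the domain.}
Write $x=(x',t)\in\RR^{d-1}\times\RR$ and $Z=[-1,1]^{d-1}\times[0,1]$. For
$n\ge1$ put $x_n'=2^{-n}e_1$ and $\ell_n=2^{-n}/20$, and let $0<r_n<\ell_n/2$
be small. We drop the index $n$ where possible. For $0\le t\le1$ define
\begin{gather*}
\rho(t)=r+\min(|t-\ell|,\ell)+(t-1+\ell)_+,\qquad S=\rho^{d-1},\\
v(t)=\int_\ell^tS,\qquad N=\int_r^1\tau^{1-d}\,d\tau .
\end{gather*}
Since $N\to\infty$ as $r\to0$, for small $r$ there is a $t_0\in(\ell,2\ell)$
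with $v(t_0)=1/N$. Put $\gamma=(v/S)^2$ on $(t_0,1-\ell)$ and $\gamma=1$
elsewhere. Then $\inf\gamma>0$, and $\gamma\le1$ because $S$ is
non-decreasing on $[\ell,1]$. As $\rho\le3\ell$, each tube
\[
\cT_n=\{(x_n'+\rho(t)y,\,t):|y|<1,\ 0<t<1\}\subset Z
\]
has positive distance from the union of the others. On $\cT_n$ define $a$ by
\[
a\xi\cdot\xi=\gamma(t)\big(|\xi'|^2+(\xi_d+\rho'(t)\,y\cdot\xi')^2\big),
\qquad\xi=(\xi',\xi_d)\in\RR^d .
\]
There $\frac13\gamma I\le a\le3I$. Put $a=I$ outside $Z$ and $a=0$ on the rest
of $Z$. The form $\fra_0$ is closable, since $a$ is locally uniformly elliptic
on an open set and vanishes off that set.

The functions $h_j(x')=\sup_n\min(\ell_n,(r_n+j\ell_n-|x'-x_n'|)_+)$, $j=1,2$,
are $1$-Lipschitz, at most $\frac1{40}$, and zero for $|x'|\ge\frac34$. Hence
\[
\Om=(-2,2)^d\setminus\{(x',t)\in Z:h_1(x')\le t\le1-h_2(x')\}
\]
is a bounded connected Lipschitz domain. Up to a null set, $\Om\cap Z$
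consists of the ends $\{t<\ell_n\}$ and $\{t>1-\ell_n\}$ of the tubes. So
$a\ge\frac13I$ a.e.\ on $\Om$. Put $T=P_\Om(A-z)^{-1}P_\Om$.

\step2 \emph{An ordinary differential equation.}
In this step and the next, $r=r_n$ is small and constants may depend on $d$,
$\theta$ and $n$, but not on the numbers $r_k$. Let $G(|x|)$ be a radial
fundamental solution of $-\Delta-z$, multiplied by a constant so that
\[
-(\tau^{d-1}G')'=z\tau^{d-1}G,\qquad\lim_{\tau\to0}\tau^{d-1}G'(\tau)=-1 .
\]
Integrating the second relation shows that $cN\le|G|\le CN$ on $[r,2r]$. Let
$(U,J)$ be the solution on $[0,1]$ of
\begin{equation}\label{ode}
U'=J/(\gamma S),\qquad J'=-zSU
\end{equation}
with $U(t)=G(r+\ell-t)/N$ on $[0,\ell]$. We claim that
\begin{equation}\label{U}
|U|\ge c\ \text{ on }[\ell-r,\ell],\qquad
|U|+|U'|\le CN^{-\theta}\ \text{ on }[0,\tfrac\ell2]\cup[1-\ell,1].
\end{equation}
The bounds on $[\ell-r,\ell]$ and $[0,\frac\ell2]$ follow from the formula for
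$U$, and so does $|U|+N|J|\le C$ at $t=\ell$. On $[\ell,t_0]$ the pair
$(U,NJ)$ solves a linear system with coefficients $1/(NS)$ and $-zNS$, and
\[
\int_\ell^{t_0}\frac{dt}{NS}\le1,\qquad\int_\ell^{t_0}NS\,dt=1 .
\]
By Gronwall's lemma, $|U|+N|J|\le C$ at $t_0$. On $[t_0,1-\ell]$ use the
variable $\tau=Nv(t)\ge1$. Then \eqref{ode} becomes
\[
NJ=\tau^2\partial_\tau U,\qquad-\partial_\tau(\tau^2\partial_\tau U)=zU,
\]
with bounded data at $\tau=1$. Thus $U=k_1\tau^{-\beta}+k_2\tau^{\beta-1}$
with $|k_1|+|k_2|\le C$, and $|U|+N|J|/\tau\le C\tau^{-\theta}$. At $t=1-\ell$
we have $cN\le\tau\le N$, so $|U|+|J|\le CN^{-\theta}$ there. On $[1-\ell,1]$
the coefficients of \eqref{ode} are bounded, and \eqref{U} follows.

\step3 \emph{A lower bound for $T$.}
Fix $\zeta\in C_c^\infty(0,1)$ with $\zeta=1$ on $[\frac\ell2,1-\frac\ell2]$,
and put $u(x)=(\zeta U)(t)\one_{\cT_n}(x)$. The Lipschitz functions
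\[
(\zeta U)(t)\,\big(1-k(|x'-x_n'|-\rho(t))_+\big)_+
\]
converge to $u$ in $L^2$ as $k\to\infty$, and for large $k$ they equal $u$ on
the open set where $a\ne0$. Hence $u\in\Dom\fra$, and for
$\phi\in C_c^\infty(\RR^d)$
\[
\fra(u,\phi)=\int_{|y|<1}\int_0^1\gamma S\,(\zeta U)'\;
\partial_t\big[\bar\phi(x_n'+\rho(t)y,t)\big]\,dt\,dy .
\]
Integrate by parts in $t$, using \eqref{ode} and $\gamma=1$ on $\supp\zeta'$.
This shows that $u\in\Dom A$ and
\[
f:=(A-z)u=-\big(2\zeta'U'+\zeta''U+\zeta'US'/S\big)\one_{\cT_n}.
\]
The function $f$ vanishes outside $\Om$, so $Tf=P_\Om u$. By \eqref{U},
$\|f\|_\infty\le CN^{-\theta}$, while $|u|\ge c$ on a subset of $\Om$ of
measure at least $cr^d$. Therefore
\begin{equation}\label{low}
\|T\|_{\infty\to q}\ge c_n\,r_n^{d/q}N_n^\theta\qquad(n\ge1,\ 1\le q<\infty),
\end{equation}
where $c_n>0$ depends neither on $q$ nor on the $r_k$.

\step4 \emph{Choice of the parameters.}
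Since $A$ is real and self-adjoint, $\int(Tf)g=\int f(Tg)$.

Let $d\ge3$ and $q=\max(p,p')$. Then $d/q<(d-2)/2$, so we can choose $\theta$
with $\theta(d-2)>d/q$. As $N_n\ge cr_n^{2-d}$, we can take $r_n$ so small
that the right side of \eqref{low} exceeds~$n$. Since $\Om$ is bounded, $T$ is
then unbounded on $L^q$, and hence on $L^{q'}$. By Marcinkiewicz interpolation
it is not of weak type $(1,1)$.

Let $d=2$ and $\theta=\frac14$. For $q=N_n=\log(1/r_n)$ the right side of
\eqref{low} is $c_ne^{-2}q^{1/4}$. Take $r_n$ so small that this exceeds
$nq^{1/5}$. Now $T$ is bounded from $L^2$ to $W^{1,2}(\Om)$, which embeds in
$L^q(\Om)$ with norm at most $Cq$ for $q\ge2$. So $\|T\|_{q'\to2}\le Cq$. If
$T$ were of weak type $(1,1)$, then for all $g\in L^2(\Om)$ we would have
\[
\|Tg\|_1\le C\|Tg\|_{10/9}
\le C\|Tg\|_{L^{1,\infty}}^{4/5}\|Tg\|_2^{1/5}\le Cq^{1/5}\|g\|_{q'} .
\]
By duality $\|T\|_{\infty\to q}\le Cq^{1/5}$ for all $q\ge2$, a
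contradiction.
\end{proof}

\begin{remark}
The example also locates the error. The proof for $P_\Om$ in \cite{EO2} relies
on a Gaussian bound for $P_\Om e^{-tA}P_\Om$, quoted there from \cite{EO1} as
part of Theorem~3.3. That bound implies
$\|P_\Om e^{-tH}P_\Om\|_{1\to\infty}\le Ct^{-d/2}$, and hence
$\|\one_{[0,R^2]}(H)P_\Om\|_{1\to2}\le CR^{d/2}$. In our example $D$ can be
formed directly from the closure of $a^{1/2}\nabla$, and the proof of
Lemma~\ref{speed} is unchanged. Theorem~\ref{crit} would then make $T$ of weak
type $(1,1)$. So the quoted bound for $P_\Om$ fails in general when $d\ge2$.
The bound for $M_\chi$ is not affected.

We leave open whether $P_\Om F(H)P_\Om$ is always of strong type at the two
end points $p=2d/(d\pm2)$ when $d\ge3$.
\end{remark}

\end{document}
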